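\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}

\title[Superintegrability of two--sided spin Calogero--Moser systems]
{A short proof of superintegrability of two--sided spin Calogero--Moser systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Reshetikhin's theorem that spin Calogero--Moser
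systems on symplectic leaves of $K_1\backslash T^*G/K_2$ are superintegrable.
The moment map equation shows that level sets of the integrals and level sets
of the Hamiltonians are symplectically orthogonal, and the theorem follows
from this. The proof applies to any Lie group. It needs neither the full rank
condition nor freeness of the action on the space of integrals. We also
compute the rank for the symmetric pairs $G^\theta\subset G$ and
$G\subset G\times G$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1}
Spin Calogero--Moser systems describe interacting particles with internal
degrees of freedom \cite{GH}. Like their spinless versions \cite{KKS}, they
arise from free motion by Hamiltonian reduction. The reduction of $T^*G$ by
conjugations was shown to be superintegrable in \cite{R1}. Feh\'er and Pusztai
\cite{FP} studied the reduction by left and right translations from a maximal
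compact subgroup. Reshetikhin \cite{R} allowed an arbitrary Lie group $G$ and
two subgroups $K_1,K_2$, and called the resulting systems two--sided. The main
theorem of \cite{R} says that they are superintegrable under certain
assumptions on the action of $K_1\times K_2$. Here we give a simpler proof of
that theorem.

\subsection*{2}
We use the definition from \cite{R}, which goes back to Nekhoroshev \cite{N}.
A {\it superintegrable system of rank $k$} on a symplectic manifold $\cS$
consists of surjective Poisson submersions
\begin{equation}\label{SI}
\cS\stackrel{p_1}{\longrightarrow}\cP\stackrel{p_2}{\longrightarrow}\cB
\end{equation}
such that $\dim\cP=\dim\cS-k$, $\dim\cB=k$, the bracket on $\cB$ is zero, and
the symplectic leaves of $\cP$ are the connected components of the fibers of
$p_2$. Functions on $\cB$ are the Hamiltonians, and functions on $\cP$ are the
integrals of motion.

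\subsection*{3}
The argument in \cite{R} finds the dimensions of $\cS$, $\cP$ and $\cB$
separately and compares them. For this it assumes that $K_1\times K_2$ acts
generically freely on two different varieties, one covering $\cS$ and one
covering $\cP$. The dimensions then match when the system has full rank, that
is, when $\dim\cB=\dim\g^*/G$.

We replace these computations by one identity in the tangent space to $\cS$:
\begin{equation}\label{key}
\ker d(p_2\circ p_1)=(\ker dp_1)^\perp .
\end{equation}
The reason for it is the following. At a point $(x,g)$ of
$T^*G\simeq\g^*\times G$, the integrals are constant in the directions given
by the stabilizer $\g_x$. The Hamiltonians are constant when $x$ moves along
its coadjoint orbit. The tangent space to this orbit is the annihilator of
$\g_x$.

The identity (\ref{key}) gives the balance of dimensions, whatever the
stabilizers are, and it also gives the symplectic leaves of $\cP$
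(Theorem~\ref{main}). The first freeness assumption of \cite{R} serves only to
make the phase space smooth. The second is not needed. When it does hold, full
rank is a consequence (Corollary~\ref{full}). As in \cite{R}, all statements
concern the smooth parts of the quotient spaces.

\subsection*{4}
The ingredients are classical. Orthogonality of orbits and fibers of a moment
map is the basis of Hamiltonian reduction \cite{MW}\cite{KKS}. Two fibrations
related as in (\ref{key}) form a dual pair in the sense of Weinstein \cite{W},
and this view of superintegrability is well known, see \cite{DD}. Bolsinov and
Jovanovi\'c \cite{BJ} derived noncommutative integrability from the geometry
of moment maps and applied it to geodesic flows on biquotients of compact
groups.

The closest earlier argument is due to Jovanovi\'c \cite{J}. For free actions
of compact groups he showed that invariant tori project to isotropic
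submanifolds of the reduced space, and his formula for their dimension on
biquotients is a precursor of (\ref{rank}) below. His proof uses action--angle
variables and density of trajectories on tori. Zung \cite{Z} proved a general
reduction theorem for compact groups by averaging integrals and counting
functional dimensions. Feh\'er \cite{F} treated the quotient of $T^*G$ by
conjugations for compact $G$, and Feh\'er and Fairon \cite{FF} gave sufficient
conditions for integrability of quotients in terms of Hamiltonian torus
actions. Singular strata for unitary groups are studied in
\cite{CJRX}\cite{MZ}.

Our contribution is to verify (\ref{key}) directly on the reduced space. This
takes a few lines, and no compactness, averaging, torus action or regularity
of $x$ is involved.

\subsection*{5}
Section~\ref{general} contains the definitions and the whole proof. In
Sections~\ref{cartan} and~\ref{double} we evaluate the rank for the two
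families of examples from \cite{R}. The Appendix shows that in the algebraic
case the smoothness conditions hold on a dense open set.

\section{Two--sided spin Calogero--Moser systems}\label{general}

Let $G$ be a real or complex Lie group, let $K_1,K_2\subset G$ be Lie
subgroups, and put $K=K_1\times K_2\subset G\times G$. Manifolds are second
countable and of pure dimension. Functions may be defined only locally, and in
the complex case they are holomorphic. A dot denotes an infinitesimal action,
and a subscript denotes a stabilizer, as in
$\g_x=\{\xi\in\g\mid\xi\cdot x=0\}$.

\subsection{The phase space and the projections}
Identify $T^*G$ with $\g^*\times G$ by right translations, so that
$\omega=-d\la x,dg\,g^{-1}\ra$. The group $G\times G$ acts by
$(a_1,a_2)(x,g)=(\Ad^*_{a_1}x,\,a_1ga_2^{-1})$, with the equivariant moment
map
\[
J(x,g)=(x,\,-\Ad^*_{g^{-1}}x)\in\g^*\oplus\g^* .
\]
Thus for $m\in T^*G$, $\xi\in\g\oplus\g$ and a tangent vector $w$ at $m$,
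\begin{equation}\label{mom}
\omega(\xi\cdot m,w)=\la dJ(w),\xi\ra,\qquad dJ(\xi\cdot m)=\xi\cdot J(m).
\end{equation}
Our sign conventions are $\omega(X_f,\,\cdot\,)=df$ and
$\{f,f'\}=\omega(X_f,X_{f'})$.

The moment map of $K$ is $\mu(m)=J(m)|_{\kf}$. Fix coadjoint orbits
$\cO_i\subset\kf_i^*$ and let $Z=\mu^{-1}(\cO_1\times\cO_2)$. For a nonempty
open $K$-invariant subset $U\subset Z$ put
\begin{gather*}
Y=\{\Ad_a^*x\mid a\in G,\ (x,g)\in U\}\subset\g^*,\\
\cS=U/K,\qquad \cP=J(U)/K,\qquad \cB=Y/G .
\end{gather*}
The maps $(x,g)\mapsto J(x,g)\mapsto x$ induce surjections $p_1$ and $p_2$ as
in (\ref{SI}). For $U=Z$ these are the spaces $\cS(\cO_1,\cO_2)$,
$\cP(\cO_1,\cO_2)$, $\cB(\cO_1,\cO_2)$ and the projections of \cite{R}. Every
$\Ad^*_G$-invariant function on $\g^*$ defines a function on $\cB$, that is, a
Hamiltonian.

\subsection{The smooth part}
For $U=Z$ the three spaces are usually singular. We call $U$ a {\it smooth
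part} if
\begin{itemize}
\item[(a)] $U$ is a submanifold\footnote{Immersed submanifolds may be allowed
in (a) and (b), provided the actions on them and the maps between them are
smooth.} of $T^*G$, and $\ker d\mu_m\subset T_mU$ for all $m\in U$;
\item[(b)] $J(U)$ and $Y$ are submanifolds, and the orbit spaces $\cS$, $\cP$,
$\cB$ are manifolds for which the three quotient maps are submersions.
\end{itemize}
Condition (a) holds if $K$ acts locally freely on $U$, because then $\mu$ is a
submersion along $U$ by (\ref{mom}). So the first assumption of \cite{R},
generic freeness on $Z$, gives (a) on a dense open set. Condition (b) says that
(\ref{SI}) is a diagram of manifolds. It is implicit in
\cite{R},\footnote{In the algebraic case \cite{R} uses GIT quotients, but
computes their dimensions as those of orbit spaces, that is, on an open set
where the quotient is geometric.} and for algebraic groups it can always be
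achieved by shrinking $U$ (see the Appendix).

Let $m\in U$ and $E=\ker d\mu_m$. Write $\overline w$ for the image in $T\cS$
of a vector $w\in T_mU$. Since $K$ is transitive on $\cO_1\times\cO_2$, we have
$T_mU=E+\kf\cdot m$. Hence every tangent vector to $\cS$ at $Km$ has the form
$\overline w$ with $w\in E$. The reduced symplectic form \cite{MW} is defined
by
\begin{equation}\label{red}
\omega_\cS(\overline v,\overline w)=\omega(v,w),\qquad v,w\in E .
\end{equation}

\subsection{Superintegrability}
For a coadjoint orbit $\cO\subset\g^*$, denote by
\[
\cM_i(\cO,\cO_i)=\{x\in\cO\mid x|_{\kf_i}\in\cO_i\}/K_i
\]
its Hamiltonian reduction with respect to $K_i$.

\begin{theorem}\label{main}
Let $U$ be a smooth part. The Lie--Poisson bracket of $\g^*\oplus\g^*$ induces
a Poisson structure on $\cP$, and $\cS\to\cP\to\cB$ is a superintegrable
system. For any $m=(x,g)\in U$ its rank equals
\begin{equation}\label{rank}
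k=\dim\g_x-\dim\kf_{J(m)}+\dim\kf_m .
\end{equation}
The fiber of $p_2$ over $\cO\in\cB$ is an open subset of
$\cM_1(\cO,\cO_1)\times\cM_2(-\cO,\cO_2)$ with its reduced symplectic form.
\end{theorem}

\begin{proof}
Fix $m=(x,g)\in U$, and put $z=J(m)$ and $b=p_2\circ p_1$.

\smallskip
{\it Orthogonality.} The first component of $dJ$ vanishes on the vectors
$(0,\xi g)$, $\xi\in\g$. The second component vanishes on such a vector exactly
when $\xi\cdot x=0$. Therefore
\[
D:=\ker dJ_m=\{(\xi,0)\cdot m\mid\xi\in\g_x\}\subset E .
\]
Take $w=(\dot x,\dot g)\in E$. We have $dp_1(\overline w)=0$ if and only if
$dJ(w)\in\kf\cdot z=dJ(\kf\cdot m)$, that is, $w\in D+\kf\cdot m$. So
$\ker dp_1=\overline D$. We have $db(\overline w)=0$ if and only if
$\dot x\in\g\cdot x$, that is, $\la\dot x,\xi\ra=0$ for all $\xi\in\g_x$. By
(\ref{mom}) and (\ref{red}),
\[
\la\dot x,\xi\ra=\omega_\cS\bigl(\,\overline{(\xi,0)\cdot m},\ \overline w\,\bigr),
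\qquad \xi\in\g_x .
\]
So $\ker db=\overline D^{\,\perp}$, which is (\ref{key}).

\smallskip
{\it Dimensions.} Since $D\cap\kf\cdot m=\kf_z\cdot m$, the dimension of
$\overline D$ is the number $k$ in (\ref{rank}). Each term in (\ref{rank}) is
independent of $m$, because by (b) the corresponding orbits are fibers of a
submersion. Thus $p_1$ has constant rank $\dim\cS-k$, and by (\ref{key}) the
map $b$ has constant rank $k$. A surjective map of constant rank is a
submersion. Hence $p_1$, $b$ and $p_2$ are submersions, $\dim\cP=\dim\cS-k$,
and $\dim\cB=k$.

\smallskip
{\it The bracket.} Let $f$ be a function on $\cP$. Pull it back to $J(U)$ and
extend its differential at $z$ to a linear form $\xi\in\g\oplus\g$ on
$\g^*\oplus\g^*$. For $\eta\in\kf$, invariance gives
$\la\xi\cdot z,\eta\ra=-\la\eta\cdot z,\xi\ra=0$, so $\xi\cdot m\in E$. By
(\ref{mom}) and (\ref{red}), $\overline{\xi\cdot m}$ is the Hamiltonian vector
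of $f\circ p_1$. If $\xi'$ corresponds to a second function $f'$, then
\begin{equation}\label{LP}
\{f\circ p_1,f'\circ p_1\}(Km)=\omega(\xi\cdot m,\xi'\cdot m)=\la z,[\xi,\xi']\ra .
\end{equation}
The right side is the Lie--Poisson bracket, and it depends on $m$ only through
$z$. So it defines a Poisson structure on $\cP$ for which $p_1$ is Poisson.

\smallskip
{\it The leaves.} The Hamiltonian vectors of the functions $f\circ p_1$ fill
$(\ker dp_1)^\perp=\ker db$, and $dp_1$ maps this space onto $\ker dp_2$. So
the symplectic leaves of $\cP$ are the components of the fibers of $p_2$. In
particular $p_2$ is Poisson for the zero bracket on $\cB$.

Finally, $J$ restricts to an open surjection $\cO\times G\to\cO\times(-\cO)$ of
homogeneous spaces, and $Z$ is a union of fibers of $J$. Hence $p_2^{-1}(\cO)$
is open in $\cM_1(\cO,\cO_1)\times\cM_2(-\cO,\cO_2)$. By (\ref{LP}), the form
on the leaf is the Kirillov--Kostant form evaluated on the vectors
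$\xi\cdot z$ and $\xi'\cdot z$, which annihilate $\kf$. This is the reduced
form.
\end{proof}

\subsection{Full rank}
Let $r=\min_{x\in\g^*}\dim\g_x$ be the codimension of a generic coadjoint
orbit. It is denoted by $\dim\g^*/G$ in \cite{R}. The second assumption of
\cite{R} is that $K$ acts generically freely on $J(Z)$. The theorem of \cite{R}
is therefore contained in the next statement.

\begin{corollary}\label{full}
If $\kf_{J(m)}=0$ at one point $m$ of a smooth part, then the system is
superintegrable of rank $r$. That is, $\dim\cB=r$ and $\dim\cP=\dim\cS-r$.
\end{corollary}

\begin{proof}
We have $\kf_m\subset\kf_{J(m)}=0$, so $\dim\cB=\dim\g_x$ by (\ref{rank}). Then
$\dim Y=\dim\cB+\dim(\g\cdot x)=\dim\g$. Thus $Y$ is open in $\g^*$ and
contains a generic orbit. All orbits in $Y$ have the same dimension, so
$\dim\g_x=r$.
\end{proof}

\begin{remark}
By (\ref{key}), the Hamiltonian vectors of functions on $\cB$ fill
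$\ker dp_1$. So a function on $\cS$ commutes with all Hamiltonians if and only
if it is locally a pull-back from $\cP$. This is the description of
superintegrability by Poisson centralizers given in \cite{R}.
\end{remark}

\begin{remark}
The product form of $K$ was used only to split the fibers of $p_2$ into two
factors. The rest of the proof applies to any Lie subgroup
$K\subset G\times G$, for instance to $G$ acting by conjugations.
\end{remark}

\section{Symmetric pairs of Cartan type}\label{cartan}

In this section and the next, $G$ is a connected complex simple group of rank
$r$, and $\g^*$ is identified with $\g$ by the Killing form. The condition
$\kf_{J(m)}=0$ is Zariski open and implies $\kf_m=0$. By the Appendix, smooth
parts cover a dense open subset of the locus where it holds, and by
Corollary~\ref{full} the system has full rank on them. It remains to locate
this locus.

Let $K_1=K_2=G^\theta$, where $\theta$ is the Chevalley involution. The Lie
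algebra $\g^\theta$ has the basis $e_\alpha-e_{-\alpha}$, $\alpha>0$, and is
orthogonal to the Cartan subalgebra $\hh$. Let $H'$ be the set of elements $h$
of the Cartan subgroup with $h_\alpha\neq h_{-\alpha}$ for all roots $\alpha$,
where $\Ad_he_\alpha=h_\alpha e_\alpha$. For $h\in H'$, inspection of each pair
of opposite root spaces gives
\begin{equation}\label{split}
\g=\g^\theta\oplus\hh\oplus\Ad_h\g^\theta .
\end{equation}
In particular $G^\theta H'G^\theta$ is open in $G$. Let $Z_{reg}$ be the part
of $Z$ lying over it. This is the domain of the particle coordinates of
\cite{R}.

\begin{proposition}
For all $\cO_1,\cO_2$ the set $Z_{reg}$ is nonempty, and points with
$\kf_{J(m)}=0$ are dense in it. Hence the system is superintegrable of rank $r$
on a dense open subset of $Z_{reg}/K$.
\end{proposition}

\begin{proof}
Let $h\in H'$. The linear map $x\mapsto\mu(x,h)$ is the transpose of the map
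$\kf\to\g$, $(\xi,\eta)\mapsto\xi-\Ad_h\eta$, which is injective by
(\ref{split}). So it is onto, and $Z_{reg}\neq\emptyset$.

Now let $(x,h)\in Z$, and take a regular element $p\in\hh$. The whole line
$(x+tp,h)$ lies in $Z$, and $J(x+tp,h)=J(x,h)+t(p,-p)$. The stabilizer of
$(p,-p)$ in $\kf$ is zero, since $\hh\cap\g^\theta=0$. Hence the stabilizer of
$J(x+tp,h)$ is zero for all but finitely many $t$. Every $K$-orbit in
$Z_{reg}$ contains such a point $(x,h)$, which proves density.
\end{proof}

\section{The symmetric pair \texorpdfstring{$G\subset G\times G$}{G in G x G}}\label{double}

Apply Theorem~\ref{main} to the group $G\times G$, with $K_1=K_2$ its diagonal
and with orbits $\cO_1,\cO_2\subset\g$. The values of $J$ are the quadruples
$z=(x,y,u,v)$ with $-u$ conjugate to $x$ and $-v$ conjugate to $y$. We have
\[
z|_{\kf}=(x+y,\,u+v),\qquad \kf_z=(\g_x\cap\g_y)\oplus(\g_u\cap\g_v).
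\]

\begin{proposition}
If $\cO_1$ and $\cO_2$ are nonzero, then $Z$ contains points with
$\kf_{J(m)}=0$, and the system is superintegrable of rank $2r$ on a nonempty
open subset of $Z/K$. For generic $\cO_1,\cO_2$ this subset is dense.
\end{proposition}

\begin{proof}
For a nonzero orbit $\cO$, let $A(\cO)$ be the set of pairs $(x,y)$ of regular
semisimple elements with $x+y\in\cO$ and $\g_x\cap\g_y=0$. This set is
nonempty. Indeed, $\cO$ is irreducible and spans $\g$, so it contains an
element $\nu$ whose root components are all nonzero. Then
$(tp,\nu-tp)\in A(\cO)$ for regular $p\in\hh$ and large $t$.

At a point of $A(\cO)$ we have $[\g,x]+[\g,y]=(\g_x\cap\g_y)^\perp=\g$, so
$A(\cO)$ is transversal to the product of the orbits of $x$ and $y$. Its image
in $(\hh/W)^2$, where $W$ is the Weyl group, is therefore open. Being
constructible, the image contains a nonempty Zariski open set. Thus there are
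$(x,y)\in A(\cO_1)$ and $(x',y')\in A(-\cO_2)$ with the same image. The point
$z=(x,y,-x',-y')$ lies in $J(Z)$ and has $\kf_z=0$.

It follows that the points with $\kf_{J(m)}\neq0$ form a proper closed subset
of the irreducible variety $T^*(G\times G)$. Such a subset contains no
component of a generic fiber of $\mu$. This proves the last claim.
\end{proof}

\begin{remark}
The case $\cO_2=\{0\}$ is the ordinary spin Calogero--Moser system. Here
$v=-u$, so $\kf_z\supset\g_u$ never vanishes and the second freeness assumption
fails everywhere. Theorem~\ref{main} still applies. At points where $x$ is
regular and $\g_x\cap\g_y=0$ we have $\kf_m=0$, and (\ref{rank}) gives
$k=2r-r=r$, in agreement with \cite{R1}.
\end{remark}

\section{Conclusion}

Superintegrability of two--sided systems comes from the duality between the
stabilizer $\g_x$ and the tangent space $\g\cdot x$ to the coadjoint orbit.
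Stabilizers in $K$ affect only the value of the rank. We have not considered
how the smooth parts are attached to the singular strata. For that question in
the case of unitary groups acting by conjugations, see \cite{CJRX}\cite{MZ}.

\appendix

\section{Smooth parts in the algebraic case}

We use Rosenlicht's theorem \cite{Ro}: a variety with an action of an algebraic
group has a dense open invariant subset that admits a geometric quotient. Over
$\mathbb C$, generic smoothness lets us shrink this subset so that it and its
quotient are smooth and the quotient map is a submersion.

\begin{proposition}
Let $G$ be a complex linear algebraic group with algebraic subgroups
$K_1,K_2$, and let $Z_0=\{m\in Z\mid\kf_m=0\}$. Then $Z_0$ has a dense open
subset which is a finite disjoint union of smooth parts.
\end{proposition}

\begin{proof}
The variety $Z_0$ satisfies (a), so its irreducible components are disjoint.
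Let $C$ be the union of the $K$-translates of one component. Consider the maps
$J:C\to\g^*\oplus\g^*$ and $\varphi:G\times C\to\g^*$,
$\varphi(a,(x,g))=\Ad_a^*x$. Apply Rosenlicht's theorem to the actions of $K$
on $C$, of $K$ on the closure of $J(C)$, and of $G$ on the closure of
$\varphi(G\times C)$. In each case the group permutes the irreducible
components transitively. We obtain smooth open subsets $C'$, $X'$, $Y'$ of pure
dimension with smooth quotients.

Let $U$ be the set of $m\in C'$ such that $J$ is a submersion into $X'$ near
$m$ and $\varphi$ is a submersion into $Y'$ near $(1,m)$. It is open and
$K$-invariant, and it is dense in $C$ by generic smoothness. The sets $J(U)$
and $Y=\varphi(G\times U)$ are open and invariant in $X'$ and $Y'$. Hence (b)
holds for $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ} A. V. Bolsinov, B. Jovanovi\'c, {\em Noncommutative
integrability, moment map and geodesic flows}, Ann. Global Anal. Geom. 23
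(2003), 305--322, arXiv:math-ph/0109031.

\bibitem{CJRX} Z. Chen, K. Jiang, N. Reshetikhin, H. Xiao,
{\em Superintegrability of stratified symplectic spaces}, arXiv:2609.01953.

\bibitem{DD} P. Dazord, T. Delzant, {\em Le probl\`eme g\'en\'eral des
variables actions-angles}, J. Differential Geom. 26 (1987), 223--251.

\bibitem{F} L. Feh\'er, {\em Notes on the degenerate integrability of reduced
systems obtained from the master systems of free motion on cotangent bundles of
compact Lie groups}, arXiv:2309.16245.

\bibitem{FF} L. Feh\'er, M. Fairon, {\em Integrable systems from Poisson
reductions of generalized Hamiltonian torus actions}, arXiv:2507.12051.

\bibitem{FP} L. Feh\'er, B. G. Pusztai, {\em A class of Calogero type
reductions of free motion on a simple Lie group}, Lett. Math. Phys. 79 (2007),
263--277.

\bibitem{GH} J. Gibbons, T. Hermsen, {\em A generalisation of the
Calogero--Moser system}, Physica D 11 (1984), 337--348.

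\bibitem{J} B. Jovanovi\'c, {\em On the integrability of geodesic flows of
submersion metrics}, Lett. Math. Phys. 61 (2002), 29--39,
arXiv:math-ph/0204048.

\bibitem{KKS} D. Kazhdan, B. Kostant, S. Sternberg, {\em Hamiltonian group
actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. 31
(1978), 481--507.

\bibitem{MZ} G. Ma, J. Zhang, {\em Stratified superintegrability of spin
Calogero--Moser--Sutherland systems}, arXiv:2611.01002.

\bibitem{MW} J. Marsden, A. Weinstein, {\em Reduction of symplectic manifolds
with symmetry}, Rep. Math. Phys. 5 (1974), 121--130.

\bibitem{N} N. N. Nekhoroshev, {\em Action-angle variables and their
generalizations}, Trans. Moscow Math. Soc. 26 (1972), 180--197.

\bibitem{R1} N. Reshetikhin, {\em Degenerate integrability of the spin
Calogero--Moser systems and the duality with the spin Ruijsenaars systems},
Lett. Math. Phys. 63 (2003), 55--71.

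\bibitem{R} N. Reshetikhin, {\em Spin Calogero--Moser models on symmetric
spaces}, arXiv:1903.03685.

\bibitem{Ro} M. Rosenlicht, {\em A remark on quotient spaces}, An. Acad.
Brasil. Ci. 35 (1963), 487--489.

\bibitem{W} A. Weinstein, {\em The local structure of Poisson manifolds},
J. Differential Geom. 18 (1983), 523--557.

\bibitem{Z} N. T. Zung, {\em Torus actions and integrable systems},
arXiv:math/0407455.

\end{thebibliography}
\end{document}
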